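\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Str}{\mathbb{P}\Omega\mathcal{T}_{g,n}(\kappa)}
\newcommand{\DD}{\Delta_{\mathcal D}}
\newcommand{\RR}{\mathcal R}
\newcommand{\RD}{\mathcal R_{\mathcal D}}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Non-contractible iso-Delaunay regions]{Non-contractible iso-Delaunay regions in\\ strata of translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

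\begin{abstract}
An iso-Delaunay region consists of the translation surfaces in a Teichm\"uller stratum that share a Delaunay triangulation.
Freedman and Zykoski showed that such a region is convex in angle coordinates if the triangulation has a triangle matching, as it always does in a hyperelliptic component.
We prove that both statements are sharp: convexity forces a triangle matching, and every nonhyperelliptic component meets a disconnected region.
We then show that every finite simplicial complex is homotopy equivalent to an iso-Delaunay region, and also to the part of such a region that lies in any prescribed nonhyperelliptic component of large genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a closed oriented surface $S_g$, a set $Z\subset S_g$ of $n$ labeled points, and orders $\kappa=(k_1,\dots,k_n)$ with sum $2g-2$.
The projectivized \emph{Teichm\"uller stratum} $\Str$ parametrizes marked translation surfaces with cone angle $2\pi(k_i+1)$ at the $i$th point, up to rotation and scaling.
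A triangulation $\tau$ with vertex set $Z$ determines an open subset $\DD(\tau)$ of the stratum, its \emph{iso-Delaunay region}, on which $\tau$ is the nondegenerate Delaunay triangulation.
The use of these regions goes back to Masur--Smillie \cite{MS}.
If they were cells, they would give a natural combinatorial model for strata.

Two lines of earlier work suggest opposite answers about their topology.
\begin{enumerate}
\item The analogous regions are convex in spaces of complex-affine structures (Rivin \cite{Rivin}, Veech \cite{VeechD}), in Teichm\"uller disks (Bowman \cite{Bowman}, Veech \cite{VeechB}), and for the $L^\infty$-metric (Zykoski \cite{Zyk}).
In strata, Freedman--Zykoski \cite{FZ} proved that $\DD(\tau)$ is convex in the angles of the triangles whenever $\tau$ has a symmetry called a \emph{triangle matching}.
This covers all regions in hyperelliptic components and at least one region in every other component.
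They raised the possibility that all regions are convex \cite[\S8]{FZ}.
\item Realization spaces in discrete geometry can have arbitrary topology (Mn\"ev \cite{Mnev}).
Adiprasito--Padrol--Theran \cite{APT} proved universality theorems for Delaunay subdivisions in high dimensions.
On a \emph{fixed} polygon or flat torus, spaces of geodesic or Delaunay triangulations need not be contractible (Luo \cite{Luo}, Luo--Wu--Zhu \cite{LWZ}).
\end{enumerate}
To our knowledge, no iso-Delaunay region in a stratum was previously known to be non-convex or non-contractible.
We first determine exactly which regions are convex.

\begin{mainthm}[Theorem~\ref{thm:convex}]\label{thm:A}
A nonempty iso-Delaunay region $\DD(\tau)$ is convex in angle coordinates if and only if $\tau$ admits a triangle matching.
\end{mainthm}

In particular, the region of the Escher staircase is not convex, which answers a question in \cite[\S7.3]{FZ}.
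Next we determine the components in which all regions are contractible.

\begin{mainthm}[\S\ref{sec:B}]\label{thm:B}
Suppose that all $k_i\ge1$, and let $\cC$ be a component of $\Str$.
Every iso-Delaunay region meeting $\cC$ is contractible if and only if $\cC$ is hyperelliptic.
If $\cC$ is not hyperelliptic, then it meets a disconnected iso-Delaunay region.
\end{mainthm}

The two pieces that we exhibit lie over the same component of the moduli stratum, but in different components of the Teichm\"uller stratum.
One might therefore still hope that the intersections $\DD(\tau)\cap\cC$, or at least their connected components, are cells.
Our main result is that they can have any finite homotopy type.

\begin{mainthm}[\S\ref{sec:C}]\label{thm:C}
Let $K$ be a nonempty finite simplicial complex.
\begin{enumerate}
\item Some iso-Delaunay region, in some stratum, is homotopy equivalent to $K$.
\item There is a constant $g_0(K)$ with the following property.
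If $g\ge g_0(K)$ and all $k_i\ge1$, then for every nonhyperelliptic component $\cC$ of $\Str$ there is a triangulation $\tau$ with $\DD(\tau)\cap\cC\simeq K$.
\end{enumerate}
\end{mainthm}

The constant $g_0(K)$ is polynomial in the numbers of vertices and minimal nonfaces of $K$.

\subsection*{Running example: six triangles}
The rows and columns of
\begin{equation}\label{eq:matrix}
(z_{ij})=\begin{pmatrix}-\mathrm i&3+2\mathrm i&-3-\mathrm i\\ 3-2\mathrm i&\mathrm i&-3+\mathrm i\\ -3+3\mathrm i&-3-3\mathrm i&6\end{pmatrix}
\end{equation}
sum to zero, so they are the sides of six triangles.
These glue to a translation surface of genus $2$, with dual graph $K_{3,3}$.
The example displays the main ideas of the paper.
\begin{itemize}
\item Its nine edges are pairwise non-homologous, whereas a triangle matching would allow only seven classes (Theorem~\ref{thm:convex}).
\item Permuting the rows cyclically gives a second surface with the same triangulation and different winding numbers.
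\item Each surface violates one Delaunay inequality. Inserting two cylinders removes both violations and gives a disconnected region in genus $3$ (Proposition~\ref{prop:base}).
\end{itemize}

\subsection*{Outline}
In \S\ref{sec:flows} we describe triangulated surfaces as flows on the dual graph.
In \S\ref{sec:A} we prove Theorem~\ref{thm:A} by a dimension count.
In \S\ref{sec:surgery} we develop two surgeries, which we use in \S\ref{sec:B} to spread the running example to all nonhyperelliptic components.
In \S\ref{sec:ladder} we encode $K$ in the directions of the edges of a triangulation.
The source of non-convexity is a disjunction: a sum of vectors can lie to the left of a line only if \emph{some} summand does.
In \S\ref{sec:C} we insert cylinders to remove the Delaunay inequalities and to control the stratum, proving Theorem~\ref{thm:C}.
We list the questions that remain in \S\ref{sec:future}.

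\section{Triangulations and flows}\label{sec:flows}
Triangulations may have loops and multiple edges, as in the examples of \cite{FZ}.
A vertex of order $0$ is a \emph{marked point}.
Strata carry their usual topology, in which periods are local coordinates.

Let $F$ be the set of faces of $\tau$ and $H$ the set of sides of faces.
For $h\in H$, write $h+1$ for the next side counterclockwise in the same face, and $\bar h$ for the side glued to $h$.
The \emph{dual graph} $\Gamma(\tau)$ is the trivalent ribbon graph with vertex set $F$ and half-edges $H$.
For $u,v\in\C$ put $u\wedge v=\operatorname{Im}(\bar uv)$.

\begin{defn}
A \emph{flow} is a map $z\colon H\to\C$ with $z_{\bar h}=-z_h$ and $z_h+z_{h+1}+z_{h+2}=0$ for all $h$.
It is a \emph{realization} if $z_h\wedge z_{h+1}>0$ for all $h$.
A realization is \emph{Delaunay at an edge} if the two angles opposite that edge have sum less than $\pi$.
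We write $\RR(\tau)$ for the space of realizations modulo $\C^*$, and $\RD(\tau)$ for the subspace of those that are Delaunay at every edge.
\end{defn}

The space of flows is $H^1(S_g,Z;\C)\cong H_1(\Gamma(\tau);\C)$, of dimension $|F|/2+1$.
Thus $\RR(\tau)$ is a manifold of real dimension $|F|$ when it is nonempty.
A realization determines a marked translation surface, and the orders of the vertices are locally constant on $\RR(\tau)$.
The region $\DD(\tau)\subset\Str$ is the part of $\RD(\tau)$ on which the orders are $\kappa$; see \cite[\S6.2]{FZ} and \cite{BS}.
The \emph{angle map} $\Theta$, which records all angles of all faces, embeds $\RR(\tau)$ in a Euclidean space \cite[\S4.2]{FZ}.
A set is \emph{convex in angle coordinates} if its image under $\Theta$ is convex.

A \emph{triangle matching} is a bijection $\iota\colon H\to H$ that commutes with $h\mapsto h+1$ and satisfies $z_{\iota(h)}=-z_h$ for every flow $z$.
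This restates \cite[Definition~5.1]{FZ}, since flows are the $1$-cycles of the dual graph.

\begin{thm}[{\cite[\S\S6--7]{FZ}}]\label{thm:FZ}
If $\tau$ admits a triangle matching, then $\DD(\tau)$ is convex in angle coordinates.
This applies whenever $\DD(\tau)$ meets a hyperelliptic component.
Every component of a stratum contains a contractible iso-Delaunay region.
\end{thm}

The \emph{winding number} $w(\gamma)\in\Z$ of a simple closed curve $\gamma\subset S_g\smallsetminus Z$ is the number of turns of its tangent vector relative to the horizontal direction.
It is constant on each component of $\Str$; this invariant is central in \cite{Cal}.
A simple cycle $\gamma$ in $\Gamma(\tau)$ cuts off one corner of each face that it visits.
We say that it turns left or right according to the side on which the corner lies, so that passing from $h$ to $h+1$ is a right turn.
If $\theta$ denotes the angle of the corner, then
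\begin{equation}\label{eq:wind}
2\pi w(\gamma)=\sum_{\text{left turns}}\theta-\sum_{\text{right turns}}\theta .
\end{equation}

By a \emph{basis} we mean a family $B=(\alpha_i,\beta_i)_{i\le g}$ of simple closed curves in $S_g\smallsetminus Z$ representing a symplectic basis of $H_1(S_g;\Z)$.
Put
\[\Arf(B)=\sum_i\bigl(w(\alpha_i)+1\bigr)\bigl(w(\beta_i)+1\bigr)\bmod 2 .\]
If all orders are even, this is independent of $B$ and is called the \emph{parity} of the surface \cite[\S3.2]{KZ}.

\begin{thm}[{\cite[Theorems 1 and 2]{KZ}}]\label{thm:KZ}
Suppose that all $k_i\ge1$.
In genus $2$, every component of a moduli stratum is hyperelliptic.
In genus $3$, each moduli stratum has one nonhyperelliptic component, and its parity is odd when defined.
In genus at least $4$, there are two nonhyperelliptic components, one of each parity, if all $k_i$ are even, and there is one otherwise.
\end{thm}

Hence two nonhyperelliptic components of $\Str$, of equal parity if this is defined, differ by a change of marking.
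A change of marking permutes the iso-Delaunay regions.
We also use the following standard fact.

\begin{lem}\label{lem:fibers}
Let $X$ be metrizable, and let $U\subset X\times\R^d$ be open, with nonempty convex fibers over $X$.
Then $U\to X$ is a homotopy equivalence.
\end{lem}
\begin{proof}
A partition of unity glues constant local sections into a global section.
Straight lines in the fibers retract $U$ onto it.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}
Flows make sense on any trivalent graph.
We regard each $z_h$ as a linear form on the space of flows.

\begin{lem}\label{lem:count}
Let $G$ be a connected trivalent graph with $N$ vertices, on which no form $z_h$ is zero.
Then proportional forms agree up to sign, and the number $c(G)$ of forms up to sign is at least $N+1$.
If $c(G)=N+1$, then the vertices can be paired so that the three forms at each vertex are the negatives of those at its partner.
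\end{lem}
\begin{proof}
The hypothesis says that $G$ has no bridge.
If distinct edges never carry proportional forms, then $c(G)=3N/2\ge N+1$.
Equality holds only for $N=2$, where $G$ is the theta graph and the claim is clear.

Now suppose that distinct edges $e,e'$ carry proportional forms.
Every cycle through one of them passes through the other.
So deleting them leaves two components, and both edges join these components.
Summing the vertex relations over one component shows that the forms of $e$ and $e'$ agree up to sign.

In each component, join the two loose ends by a new edge.
This gives smaller trivalent graphs $G_1,G_2$, and a flow on $G$ is a pair of flows on $G_1,G_2$ that agree on the new edges.
Therefore no form on $G_1$ or $G_2$ is zero, and a form from $G_1$ is proportional to one from $G_2$ only if both are multiples of the form of $e$.
By induction, $c(G)=c(G_1)+c(G_2)-1\ge N+1$.
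Equality forces equality for $G_1$ and $G_2$, and their pairings combine to a pairing for $G$.
\end{proof}

\begin{lem}\label{lem:hull}
If $U\subset\RR(\tau)$ is open and nonempty, then the affine hull of $\Theta(U)$ has dimension at least $c-1$, where $c=c(\Gamma(\tau))$.
\end{lem}
\begin{proof}
Let $z_1,\dots,z_c$ represent the forms up to sign.
Shrink $U$ to a ball and choose branches of $\log(z_i/z_1)$ on it.
The angles are $\pi-\arg(z_{h+1}/z_h)$, and $\Gamma(\tau)$ is connected, so each $\arg(z_i/z_1)$ is an affine function of the angles.
It suffices to show that no nontrivial real combination $\sum_{i\ge2}m_i\arg(z_i/z_1)$ is constant.
If one is, then the holomorphic function $\sum m_i\log(z_i/z_1)$ is constant, so the rational form $\sum m_i(dz_i/z_i-dz_1/z_1)$ vanishes identically.
The hyperplanes $\{z_i=0\}$ are distinct, and taking residues along them gives $m_i=0$.
\end{proof}

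\begin{thm}\label{thm:convex}
Suppose that $\DD(\tau)$ is nonempty. The following are equivalent.
\begin{enumerate}
\item $\DD(\tau)$ is convex in angle coordinates.
\item Some nonempty open subset of $\RR(\tau)$ is convex in angle coordinates.
\item The edges of $\tau$ represent exactly $|F|+1$ classes in $H_1(S_g,Z;\Z)$, up to sign.
\item $\tau$ admits a triangle matching.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (4)$\Rightarrow$(1) is Theorem~\ref{thm:FZ}, and (1)$\Rightarrow$(2) is trivial.
The number of classes in (3) is $c=c(\Gamma(\tau))$.
Under (2), a convex set is homeomorphic to a manifold of dimension $|F|$, so its affine hull has dimension $|F|$.
Lemmas~\ref{lem:count} and~\ref{lem:hull} then give $c=|F|+1$, which is (3).

Under (3), pair the faces by Lemma~\ref{lem:count}.
Let $\iota(h)$ be the side of the partner face whose form is $-z_h$.
In a realization both faces are positively oriented, and $(-u)\wedge(-v)=u\wedge v$.
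So $\iota$ preserves the cyclic order of the sides, and it is a triangle matching.
\end{proof}

\begin{ex}[Escher staircase]
The standard triangulation of the origami with permutations $(12)(34)(56)$ and $(23)(45)(16)$ has no triangle matching \cite[\S7.3]{FZ}.
A linear map makes all its triangles equilateral, so its iso-Delaunay region is nonempty.
By Theorem~\ref{thm:convex}, this region is not convex.
\end{ex}

\section{Surgeries on triangulations}\label{sec:surgery}
Our surgeries are triangulated versions of bubbling a handle and breaking up a zero \cite{KZ}.
The first is the sum of \cite[\S7.2]{FZ}, taken with a two-triangle torus.

\subsection{Inserting a cylinder}
\begin{defn}
To \emph{insert a cylinder} along an edge $e$, cut along $e$ and glue in two triangles, attaching one side of each (its \emph{base}) to one of the two copies of $e$.
Their remaining sides are glued to each other to form a cylinder.
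The two interior edges of this cylinder are its \emph{cross edges}.
\end{defn}

In every realization, the new triangles differ by a rotation through $\pi$, so the two copies of $e$ have the same vector.
If $\tau'$ arises from $\tau$ by $d$ successive insertions, it follows that $\RR(\tau')=\RR(\tau)\times\mathcal S^d$, where $\mathcal S$ is the open simplex of angles of a triangle.

\begin{lem}\label{lem:relax}
Let $\tau'$ arise from $\tau$ by successive insertions, and let $E_0$ be the set of edges of $\tau$ along which a cylinder is inserted.
The image of $\RD(\tau')\to\RR(\tau)$ consists of the realizations that are Delaunay at all edges outside $E_0$.
Over any subset of this image, the projection is a homotopy equivalence.
\end{lem}
\begin{proof}
The inequalities at edges outside $E_0$ are unchanged.
The others are strict affine inequalities on the fiber $\mathcal S^d$.
To solve them, make every inserted triangle isosceles, with a very small angle opposite its base.
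Inserted triangles are then acute, so the inequality holds between any two of them.
An inserted triangle meets a face of $\tau$ only along its base, so the inequality holds there too.
Now apply Lemma~\ref{lem:fibers}.
\end{proof}

A closed edge has \emph{type} $(k,k')$ if its ends divide the cone angle at its vertex into $(2k+1)\pi$ and $(2k'+1)\pi$.
The vertex then has order $k+k'$.

\begin{lem}\label{lem:effect}
Insert a cylinder along an edge $e$ of a realization.
Every curve extends across the cylinder, avoiding a chosen cross edge and keeping its winding number. Moreover:
\begin{enumerate}
\item If $e$ is closed of type $(k,k')$, then its vertex splits into vertices of orders $k$ and $k'$, joined by the cross edges.
The genus is unchanged, and a basis remains a basis.
\item If $e$ joins distinct vertices of orders $k$ and $k'$, then they merge into a vertex of order $k+k'+2$, and the cross edges are closed of type $(k+1,k'+1)$.
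The genus increases by one.
A basis $B$ disjoint from $e$ extends to a basis $B'$ with $\Arf(B')=\Arf(B)+k$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend curves through the parallelogram bounded by the chosen cross edge, keeping them transverse to the direction of $e$.
This does not change winding numbers.

Walk around a vertex.
On reaching a side of $e$, we now sweep an angle $\pi$ inside the cylinder and return at the other end of the same side.
This gives the orders and the genus.
In (2), a walk between the two ends of a cross edge sweeps one old cone angle and two corners of the parallelogram with sum $\pi$, which gives the type.
Finally, add to $B$ the core curve of the cylinder and the extension of a small circle around the vertex of order $k$.
These curves meet once and have winding numbers $0$ and $\pm(k+1)$.
They contribute $k$ to $\Arf(B')$ modulo $2$.
\end{proof}

\subsection{Splitting a vertex in two surfaces at once}
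\begin{lem}\label{lem:split}
Let $z,z'\in\RD(\tau)$, and let $v$ be a vertex of order $k=k_++k_-$ in both, where $k_\pm\ge0$.
There are a triangulation $\hat\tau$ of the same genus and $\hat z,\hat z'\in\RD(\hat\tau)$ in which $v$ is replaced by vertices $v_\pm$ of orders $k_\pm$, joined by an edge $\varepsilon$.
The other orders are unchanged.
Every curve gives a curve disjoint from $\varepsilon$, whose winding numbers in $\hat z,\hat z'$ equal the original ones in $z,z'$.
\end{lem}
\begin{proof}
List the $d$ ends of edges at $v$ counterclockwise as $h_j$, with $j\in\Z$ and $h_{j+d}=h_j$.
Let $\vartheta_j\in\R$ be their directions in $z$, lifted so that $\vartheta_{j+1}-\vartheta_j$ is the angle between $h_j$ and $h_{j+1}$.
Thus $\vartheta_{j+d}=\vartheta_j+L$, where $L=2\pi(k+1)$.
Let $\lambda_j$ and $\rho_j$ be the angles opposite the edge of $h_j$, on its left and right as seen from $v$. Put
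\[I_j=\bigl(\vartheta_j-\tfrac\pi2+\rho_j,\ \vartheta_j+\tfrac\pi2-\lambda_j\bigr).\]
These intervals are nonempty because $z$ is Delaunay.
Their closures tile $\R$, because $\vartheta_{j+1}-\vartheta_j+\lambda_j+\rho_{j+1}=\pi$.
Define $I_j'$ in the same way from $z'$.

Choose an increasing homeomorphism $f$ of $\R$ with $f(I_j)=I'_j$ and $f(\xi+L)=f(\xi)+L$, and put $c=(2k_++1)\pi$.
The periodic function $f(\xi+c)-f(\xi)-c$ has mean zero, so it vanishes at some $\xi$.
Put $\xi'=f(\xi)$.
After increasing $\xi$ and $\xi'$ slightly, we have indices $i,j$ with
\[\xi\in I_i,\quad \xi+c\in I_j,\qquad \xi'\in I'_i,\quad\xi'+c\in I'_j .\]
Each interval is shorter than $\pi$, and $\pi\le c\le L-\pi$, so $i<j<i+d$.

Suppose first that $h_i,h_j$ are the two ends of one edge.
Then $\vartheta_j-\vartheta_i$ is an odd multiple of $\pi$ that differs from $c$ by less than $\pi$, so it equals $c$.
The edge therefore has type $(k_+,k_-)$ in $z$, and likewise in $z'$.
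Insert a cylinder along it and apply Lemmas~\ref{lem:relax} and~\ref{lem:effect}.

Otherwise, assign the corners between $h_i$ and $h_j$ to $v_+$ and the other corners at $v$ to $v_-$.
Double the edges of $h_i$ and $h_j$, and fill the gaps with two triangles sharing an edge $\varepsilon$ from $v_-$ to $v_+$.
This defines $\hat\tau$.
To define $\hat z$, displace every corner assigned to $v_+$ by $\delta e^{\mathrm i(\xi+\pi/2)}$, for small $\delta>0$.
The new triangles are positively oriented, and their angles at $v_-$ are
\[\mu=\xi-\vartheta_i+\tfrac\pi2,\qquad \mu'=\vartheta_j-(\xi+c)+\tfrac\pi2 .\]
As $\delta\to0$, their angles at $v_+$ tend to $\pi-\mu$ and $\pi-\mu'$, and their third angles tend to $0$.
The limiting Delaunay inequalities at the four doubled edges are
\[\rho_i<\mu<\pi-\lambda_i,\qquad \lambda_j<\mu'<\pi-\rho_j ,\]
which say exactly that $\xi\in I_i$ and $\xi+c\in I_j$.
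All the other inequalities hold for small $\delta$.
The cone angle at $v_+$ is $(\pi-\mu)+(\vartheta_j-\vartheta_i)+(\pi-\mu')=2\pi(k_++1)$.
Away from $\varepsilon$ the surface is a small perturbation of $z$, so winding numbers are unchanged.
Define $\hat z'$ in the same way from $\xi'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}
Call $z,z'\in\RD(\tau)$ \emph{twins} if every vertex has the same order in both, but some curve has different winding numbers in them.
The iso-Delaunay region containing twins is disconnected.
By Theorem~\ref{thm:FZ}, neither twin lies in a hyperelliptic component.

\begin{prop}\label{prop:base}
There are twins of genus $3$ with a single vertex.
\end{prop}
\begin{proof}
Let $\tau_0$ have faces $R_1,R_2,R_3,C_1,C_2,C_3$, with $R_i$ and $C_j$ sharing an edge $e_{ij}$.
The counterclockwise order of the sides is $(e_{i1},e_{i2},e_{i3})$ in $R_i$, it is $(e_{1j},e_{2j},e_{3j})$ in $C_1$ and $C_2$, and it is $(e_{13},e_{33},e_{23})$ in $C_3$.
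With $z$ as in \eqref{eq:matrix}, give $e_{ij}$ the vector $z_{ij}$ in $R_i$ and $-z_{ij}$ in $C_j$.
The products $z_{i1}\wedge z_{i2}$ are $3,3,18$, and the products $z_{1j}\wedge z_{2j}$ are $3,3,-6$.
So $z$ is a realization.
So is $z'_{ij}=z_{i+1,j}$, with indices modulo $3$.

Let $\rho_{ij}$ and $\sigma_{ij}$ be the angles of $z$ opposite $e_{ij}$ in $R_i$ and $C_j$.
In a triangle with sides $u,v,-u-v$, the angle opposite the third side has cotangent $-\operatorname{Re}(\bar uv)/|u\wedge v|$. Hence
\[(3\cot\rho_{ij})=\begin{pmatrix}11&-1&2\\-1&11&2\\3&3&0\end{pmatrix},\qquad
(3\cot\sigma_{ij})=\begin{pmatrix}15&3&9\\3&15&9\\-2&-2&-4\end{pmatrix}.\]
An edge is Delaunay exactly when its two cotangents have positive sum.
So $z$ is Delaunay except at $e_{33}$, and $z'$ is Delaunay except at $e_{23}$.

Let $\gamma$ be the cycle crossing $e_{11},e_{13},e_{23},e_{21}$ in this order.
By \eqref{eq:wind}, $2\pi w(\gamma)$ equals
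\[\rho_{12}+\sigma_{33}+\sigma_{31}-\rho_{22}\ \text{ in }z,\qquad \rho_{22}+\sigma_{13}+\sigma_{11}-\rho_{32}\ \text{ in }z'.\]
The three added angles are obtuse in the first sum and acute in the second, and the subtracted angles are acute.
So $w(\gamma)=1$ in $z$ and $w(\gamma)=0$ in $z'$.

Walking around a vertex of $\tau_0$, we cross the edges with indices
\[11,12,22,\mathbf{23},13,11,21,22,32,\mathbf{33},\mathbf{23},21,31,32,12,13,\mathbf{33},31 .\]
Thus there is one vertex, and the ends of $e_{23}$ and $e_{33}$ alternate around it.
Inserting a cylinder along $e_{33}$ splits the vertex into two vertices joined by $e_{23}$.
Inserting a cylinder along $e_{23}$ merges them again.
The resulting triangulation has one vertex and ten faces, hence genus $3$.
By Lemmas~\ref{lem:relax} and~\ref{lem:effect}, $z$ and $z'$ lift to twins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The hyperelliptic case is Theorem~\ref{thm:FZ}.
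For the other case, note that both twins of Proposition~\ref{prop:base} have odd parity, by Theorem~\ref{thm:KZ}.

Suppose that we have one-vertex twins of genus $g$ and equal parity.
Apply Lemma~\ref{lem:split} with $k_+\in\{0,1\}$, and insert a cylinder along $\varepsilon$.
By Lemmas~\ref{lem:relax} and~\ref{lem:effect}, we get one-vertex twins of genus $g+1$, and both parities have changed by $k_+$.
By induction, every genus $g\ge4$ has one-vertex twins that are both even, and one-vertex twins that are both odd.

Repeated use of Lemma~\ref{lem:split} now splits the vertex into vertices of orders $\kappa$.
A basis keeps its winding numbers throughout, so the parity is preserved if all $k_i$ are even.
By Theorem~\ref{thm:KZ}, we obtain twins that both lie over any given nonhyperelliptic component of the moduli stratum.
A change of marking moves one of them into $\cC$.
\end{proof}

\section{Encoding a simplicial complex}\label{sec:ladder}
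We now construct a triangulation $\tau_K$ and a subset of $\RR(\tau_K)$ that is homotopy equivalent to $K$.
Delaunay inequalities play no role in this section.

\subsection{Triangulations from pairs of trees}
\begin{defn}
A \emph{bracketing} of a finite set $\mathcal L$ is a rooted binary tree with leaf set $\mathcal L$, in which each internal node is declared either \emph{free} or \emph{ordered}.
The children of an ordered node come with an order, written $a\prec b$.
\end{defn}

We regard the leaves as complex variables, and label each node by the sum of the leaves below it.
Two bracketings of $\mathcal L$ determine a triangulation, as follows.
Let $c=a+b$ be an internal node of the first tree.
If it is ordered, with $a\prec b$, take one triangle with counterclockwise sides $(a,b,-c)$.
If it is free, introduce a new variable $u$ and take three triangles
\[(a,\ u-a,\ -u),\qquad (b,\ u-c,\ a-u),\qquad(-c,\ c-u,\ u),\]
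glued along the three pairs of opposite sides that involve $u$.
Do the same for the second tree, negating every side.
Then glue the piece of each node to the piece of its parent along their common label.
Finally, glue the two sides that belong to each leaf, and the two sides that belong to the roots.

The leaves and the variables $u$ are linear coordinates on the space of flows.
A flow is a realization exactly when $a\wedge b>0$ at each ordered node and
\begin{equation}\label{eq:free}
a\wedge u>0,\qquad b\wedge(u-a)>0,\qquad (a+b)\wedge u>0
\end{equation}
at each free node.
The solutions $u$ of \eqref{eq:free} form a convex set.
This set is nonempty if $a,b$ lie in an open half-plane through the origin: take a large multiple of any $u$ with $a\wedge u>0$ and $b\wedge u>0$.
So when all leaves lie in such a half-plane, free nodes add vectors without constraining them.

\subsection{The ladder}
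Let $K$ have vertices $1,\dots,m$ and minimal nonfaces $\nu_1,\dots,\nu_s$.
Take leaves $p$, $q$, and $x_{ij},y_{ij}$ for $0\le i\le m$ and $0\le j\le s$.
Put $b_{ij}=x_{ij}+y_{ij}$.
The ordered nodes of the first bracketing are
\begin{align}
p+x_{00}+\dots+x_{i-1,0}&\prec x_{i0} &&(0\le i\le m),\tag{T1}\\
y_{is}&\prec q+y_{0s}+\dots+y_{i-1,s} &&(0\le i\le m),\tag{T2}\\
y_{i,j-1}&\prec x_{ij} &&(0\le i\le m,\ 1\le j\le s).\tag{T3}
\end{align}
The ordered nodes of the second bracketing are
\begin{align}
p&\prec q,\tag{T4}\\
x_{ij}&\prec y_{ij}&&(0\le i\le m,\ 0\le j\le s),\tag{T5}\\
b_{0s}&\prec b_{10}+\dots+b_{m0},\tag{T6}\\
\textstyle\sum_{i\in\nu_j}b_{ij}&\prec b_{0,j-1}&&(1\le j\le s).\tag{T7}
\end{align}
The sums of $b$'s in (T6) and (T7) are formed by free nodes, in any order.
In each bracketing, join the resulting subtrees into one tree by further free nodes.
Call the associated triangulation $\tau_K$.
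It has at most $12(m+1)(s+1)+6$ faces.

The faces (T1)--(T5) span a subgraph $\Lambda\subset\Gamma(\tau_K)$, the \emph{ladder}.
Its two rails start at (T4) and run through the faces (T1) and (T2), respectively.
For $0\le i\le m$, its $i$th rung crosses the edges $x_{i0},y_{i0},x_{i1},\dots,y_{is}$.
Let $\gamma_i$ be the cycle that goes up the first rail, across rung $i$, down the second rail, and back across rung $i-1$, or through (T4) if $i=0$.
The cycles $\gamma_0,\dots,\gamma_m$ generate $H_1(\Lambda;\Z)$.
The counterclockwise order at an ordered node is (smaller child, larger child, sum).
It follows that $\gamma_i$ turns right at every trivalent vertex of $\Lambda$ that it visits.
So the ribbon graph $\Lambda$ is planar, and its boundary components are the $\gamma_i$ and one outer cycle.

\begin{defn}
Let $\Omega\subset\RR(\tau_K)$ be the set of realizations whose leaves lie in a common open half-plane through the origin.
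\end{defn}

\begin{lem}\label{lem:half}
There are constants $w_0,\dots,w_m$ such that a realization of $\tau_K$ lies in $\Omega$ if and only if $w(\gamma_i)=w_i$ for all $i$.
\end{lem}
\begin{proof}
Write $\Arg$ for the argument in $(-\pi,\pi)$.
At an ordered node $c=a+b$ with $a\prec b$, the angles of the face are $\Arg(c/a)$, $\Arg(b/c)$ and $\pi-\Arg(b/a)$.
Moreover $\Arg(b/a)=\Arg(b/c)+\Arg(c/a)$.
Let $d_i$ be the sum of $\Arg(a'/a)$ over the pairs of labels $a,a'$ of consecutive edges crossed by $\gamma_i$.
By \eqref{eq:wind}, the difference $2\pi w(\gamma_i)-d_i$ is independent of the realization.
So it suffices to show that $\Omega$ is the set where all $d_i$ vanish.

On $\Omega$, all labels lie in one half-plane, and the sums $d_i$ telescope to zero.
Conversely, suppose that all $d_i$ vanish.
Then we can choose real arguments $\phi$ for the labels of the edges of $\Lambda$, so that $\phi(a')-\phi(a)=\Arg(a'/a)$ for any two of them in a common face.
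By induction along the rails, the partial sums in (T1) have $\phi\ge\phi(p)$, and those in (T2) have $\phi\le\phi(q)$.
Hence (T1)--(T5) give
\[\phi(p)<\phi(x_{i0})<\phi(y_{i0})<\phi(x_{i1})<\dots<\phi(y_{is})<\phi(q)<\phi(p)+\pi\]
for every $i$.
So the leaves lie in a half-plane.
\end{proof}

\begin{prop}\label{prop:omega}
The space $\Omega$ is homotopy equivalent to $K$.
\end{prop}
\begin{proof}
Normalize $p=1$, and write $\phi=\Arg$.
By \eqref{eq:free} and Lemma~\ref{lem:fibers}, forgetting the variables $u$ is a homotopy equivalence.
Its image is the space $P$ of leaves that lie in a half-plane and satisfy $a\wedge b>0$ for each relation $a\prec b$ in (T1)--(T7).

Let $Q$ be the set of real tuples $\bigl(\phi(x_{ij}),\phi(b_{ij}),\phi(y_{ij}),\phi(q)\bigr)$ such that
\begin{gather}
0<\phi(x_{i0})<\phi(b_{i0})<\phi(y_{i0})<\phi(x_{i1})<\dots<\phi(y_{is})<\phi(q)<\pi\quad(0\le i\le m),\label{eq:chain}\\
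\phi(b_{0s})<\max_{1\le i\le m}\phi(b_{i0}),\qquad \min_{i\in\nu_j}\phi(b_{ij})<\phi(b_{0,j-1})\quad(1\le j\le s).\label{eq:gates}
\end{gather}
The direction of a sum of vectors in a half-plane lies between the extreme directions of its summands.
So taking directions maps $P$ into $Q$.

Given a point of $Q$, the leaves are determined by the lengths $|q|$ and $|b_{ij}|$, on which they depend linearly.
Conditions (T3)--(T5) hold automatically.
Each of (T1), (T2), (T6), (T7) asks that a sum lie on one side of a line whose direction is fixed.
These are strict affine inequalities in the lengths, so the fibers of $P\to Q$ are convex.
To see that they are nonempty, let $i_0$ attain the maximum in \eqref{eq:gates}, and let $i_j\in\nu_j$ attain the $j$th minimum.
Put $|q|=1$, put $|b_{i_jj}|=\delta$ for $0\le j\le s$, and give all other $b_{ij}$ length $\delta^2$.
As $\delta\to0$, the directions of the sums in (T1), (T2), (T6), (T7) tend to those of $p$, $q$, $b_{i_00}$, $b_{i_jj}$, respectively.
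So all conditions hold for small $\delta$.
By Lemma~\ref{lem:fibers}, $P\simeq Q$.

Cover $Q$ by the open sets $U_i=\{\phi(b_{i0})>\phi(b_{0s})\}$, for $1\le i\le m$.
For a nonempty set $\sigma$ of vertices, put $U_\sigma=\bigcap_{i\in\sigma}U_i$.
On $U_\sigma$, \eqref{eq:chain} gives
\begin{equation}\label{eq:high}
\phi(b_{ij})>\phi(b_{0,j-1})\qquad(i\in\sigma,\ 1\le j\le s).
\end{equation}
If $\sigma$ is not a face of $K$, then it contains some $\nu_j$, and $U_\sigma$ is empty by \eqref{eq:gates}.

Let $\sigma$ be a face.
Choose $\phi^*$ satisfying \eqref{eq:chain}, with the directions on rung $0$ in $(\pi/4,\pi/2)$, those on rungs $i\in\sigma$ above $\pi/2$, and those on the other rungs below $\pi/4$.
Since no $\nu_j$ lies in $\sigma$, we have $\phi^*\in U_\sigma$.
Now let $\phi\in U_\sigma$.
For each $j$, some $i\in\nu_j$ satisfies $\phi(b_{ij})<\phi(b_{0,j-1})$.
By \eqref{eq:high}, this $i$ is not in $\sigma$, so $\phi^*$ satisfies the same inequality.
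Hence the segment from $\phi$ to $\phi^*$ stays in $U_\sigma$, and $U_\sigma$ is contractible.
The nerve of the cover is $K$, so $Q\simeq K$ by the nerve theorem \cite[Corollary~4G.3]{Hat}.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}
Say that $\tau$ is a \emph{thickening} of $\tau_0$ if it arises from $\tau_0$ by successive insertions, including at least one along every edge of $\tau_0$.
For a thickening $\tau$ of $\tau_K$, let $\Omega_\tau\subset\RD(\tau)$ be the preimage of $\Omega$.
Lemma~\ref{lem:relax} and Proposition~\ref{prop:omega} give
\begin{equation}\label{eq:thick}
\Omega_\tau\simeq K .
\end{equation}
By Lemma~\ref{lem:half}, $\Omega_\tau$ is cut out of $\RD(\tau)$ by the winding numbers of the $\gamma_i$.
In part~(1) we fix these numbers by choosing the stratum, and in part~(2) by choosing the component.

\subsection{Entire regions}
\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
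Insert a cylinder along every edge of $\tau_K$.
For each edge of the ladder, insert a second cylinder along a cross edge of the first.
Call the result $\tau$.

The four triangles inserted along a ladder edge $e$ form a torus with two marked points, slit along an edge that joins them.
So a walk around a vertex still crosses $e$, after sweeping an extra angle $2\pi$.
At any other edge, the walk sweeps an angle $\pi$ and returns to the same face.
The vertices of $\tau$ therefore correspond to the faces outside $\Lambda$ and the boundary components of $\Lambda$.
Each vertex of the first kind has cone angle $\pi+3\pi$.

Consider the vertex corresponding to $\gamma_i$.
A face in which $\gamma_i$ turns right through a corner $\theta$ contributes $\theta$ to its cone angle.
If $\gamma_i$ turns left, then the third side of the face is not in $\Lambda$, and the contribution is $(\pi-\theta)+\pi$.
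By \eqref{eq:wind}, the cone angle equals $-2\pi w(\gamma_i)$ plus a constant independent of the realization.
The order of the last vertex is determined by the sum of the orders.

Thus the orders of the vertices determine the numbers $w(\gamma_i)$, and conversely.
So $\Omega_\tau$ is exactly the part of $\RD(\tau)$ lying in one stratum.
In that stratum, $\DD(\tau)=\Omega_\tau\simeq K$.
\end{proof}

\subsection{Prescribing the component}
\begin{lem}\label{lem:strata}
Let $z$ be a realization of a triangulation $\tau_0$ with $N$ faces.
Suppose that all $k_i\ge1$ and $2g-2\ge(N+1)(3N+6)$.
Then $\tau_0$ has a thickening all of whose realizations have orders $\kappa$.
If all $k_i$ are even, we may also prescribe the parity of the realizations lying over $z$.
\end{lem}
\begin{proof}
Insert a stack of one or more parallel cylinders along each edge of $\tau_0$.
Each face of $\tau_0$ gives a vertex of cone angle $4\pi$, hence of order $1$.
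Consecutive cylinders in a stack meet at a marked point.
Choosing one cross edge in each cylinder gives a graph $G$ on these vertices.
It is a subdivision of $\Gamma(\tau_0)$, and we can obtain any subdivision in this way.

By Lemma~\ref{lem:effect}, an edge with distinct endpoints of orders $k,k'$ allows two moves.
To \emph{merge}, insert a cylinder along it, which gives one vertex of order $k+k'+2$.
To \emph{raise}, merge and then insert a cylinder along a new cross edge.
This gives vertices of orders $k+1$ and $k'+1$, joined by the newest cross edges.
We will partition the vertices of $G$ into subtrees, raise some edges, and then merge each subtree to a single vertex.
For instance, a path of $a+1$ marked points yields the order $2a$.
Two adjacent paths of marked points, with the edge between them raised, yield any two odd orders.
Recall that $\kappa$ has an even number of odd entries.
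By hypothesis, one of the following cases holds.

\emph{Case 1: $n\ge N+2$.}
The graph $\Gamma(\tau_0)$ has no bridge, because $z$ vanishes on no edge.
By Petersen's theorem \cite{Pet}, it has a perfect matching.
Assign to the matching edges $N/2$ disjoint pairs of entries of $\kappa$, the two entries of each pair being congruent modulo $2$.
Subdivide each matching edge and cut it into two paths, one containing each endpoint.
These yield any two odd orders, or any two positive even orders if the edge between them is raised.
Realize the remaining entries by consecutive paths of marked points on one edge $e_0$ outside the matching.

\emph{Case 2: some entry, say $k_1$, is at least $3N+6$.}
Merge a spanning tree of $\Gamma(\tau_0)$ to a vertex of the even order $3N-2$.
Choose an edge $e_0$ outside the tree.
On $e_0$, place a first path of marked points to be merged with this vertex, followed by paths for the other entries.
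If $k_1$ is odd, let the second path correspond to another odd entry, and raise the edge between the first two paths.
Suitable lengths give the orders $\kappa$.
If $k_1$ is even, then the first path has at least four points.

Now let all $k_i$ be even.
Start with a single cylinder along $e_0$, and perform all the moves away from it.
All orders are then even, so the surface has a parity.
It remains to add marked points on $e_0$, by insertions along closed edges, and to merge vertices of even order.
By Lemma~\ref{lem:effect}, these steps preserve the parity.

To obtain the other parity, take two adjacent marked points on $e_0$, before the final merges.
Raise the edge between them, and then raise one of the newest cross edges.
The four insertions change the orders as follows:
\[(0,0)\to(2)\to(1,1)\to(4)\to(2,2).\]
By Lemma~\ref{lem:effect}, we can carry a basis along, and only the third insertion changes its Arf invariant.
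So the parity is reversed.
We compensate for the larger orders by using two fewer marked points.
In Case~1, at least two entries are realized on $e_0$; take the doubly raised edge between two of their paths, and shorten each by one point.
In Case~2, take it inside the first path, and shorten that path by two points.
\end{proof}

\begin{lem}\label{lem:onecomp}
For every thickening $\tau$ of $\tau_K$, the set $\Omega_\tau$ lies in one component of a Teichm\"uller stratum.
\end{lem}
\begin{proof}
Let $X$ be the space of leaves that lie in a common open half-plane and satisfy the weak inequality $a\wedge b\ge0$ at each ordered node.
Any point of $X$ can be rotated into the right half-plane, and then its imaginary parts can be scaled to zero.
This ends in the convex set $\R_{>0}^{\mathcal L}$, so $X$ is connected.
Let $Y$ consist of a point of $X$, a solution of \eqref{eq:free} for each free node, and a shape for each inserted cylinder.
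By Lemma~\ref{lem:fibers}, $Y$ is connected.

A point of $Y$ is a flow on $\tau$ whose faces are positively oriented, except that faces of ordered nodes may be flat.
In a flat face, $a$ and $b$ point in the same direction, and the long side $a+b$ is the base of an inserted triangle.
Distinct flat faces border distinct inserted triangles.
Flipping the long sides therefore gives a triangulation for which this flow, and all nearby flows, are realizations.
At nearby points where the flat faces become nondegenerate, these flips do not change the marked surface.
Thus $Y$ maps continuously to a Teichm\"uller stratum, and its image contains $\Omega_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
By Theorem~\ref{thm:FZ}, we may assume that $K$ is not contractible.
Let $N$ be the number of faces of $\tau_K$, and put $g_0(K)=1+\frac32(N+1)(N+2)$.
Apply Lemma~\ref{lem:strata} to a point of $\Omega$.
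We get a thickening $\tau$ with orders $\kappa$ and, if it is defined, the parity of $\cC$.
By Lemma~\ref{lem:onecomp}, $\Omega_\tau$ lies in a component $\cC'$ of $\Str$.
Winding numbers are constant on $\cC'$, so Lemma~\ref{lem:half} and \eqref{eq:thick} give
\[\DD(\tau)\cap\cC'=\Omega_\tau\simeq K .\]
If $\cC'$ were hyperelliptic, then $\DD(\tau)$ would be convex, hence contained in $\cC'$, and $K$ would be contractible.
So $\cC'$ is not hyperelliptic.
By Theorem~\ref{thm:KZ}, a change of marking carries it to $\cC$.
\end{proof}

\section{Future directions}\label{sec:future}
Theorem~\ref{thm:C} shows that, in nonhyperelliptic components of large genus, even the connected components of the iso-Delaunay regions cannot serve as the top cells of a cellulation.
A cellulation of the kind proposed in \cite[\S8]{FZ} would have to subdivide them.

Two questions remain open here.
First, we do not know the least genus in which some $\DD(\tau)\cap\cC$ is nonempty and not contractible.
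The examples of Theorem~\ref{thm:B} do not decide this, and our bound $g_0(K)$ is surely far from optimal.
Second, Theorem~\ref{thm:C}(2) controls only the part of $\DD(\tau)$ inside $\cC$, while Theorem~\ref{thm:C}(1) controls the entire region in a stratum that depends on $K$.
It would be interesting to know whether entire regions realize every finite homotopy type in the minimal strata, or in the principal strata.

\end{document}
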